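\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\pe}{\varphi_\varepsilon}
\newcommand{\go}{g^\circ}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\law}{\overset{\mathcal L}{\longrightarrow}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Sharp uniform central limit theorems\\ for deconvolution estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Translates of a linear functional are estimated from observations with additive errors of known law. We construct a linear estimator that obeys a uniform central limit theorem at rate $\sqrt n$ for every bounded density, provided the deconvolved functional satisfies the Dudley--Fernique entropy condition. The density needs neither smoothness nor moments. The estimator is locally asymptotically minimax. When the rough part of the deconvolved functional has compact support, no estimator attains the $\sqrt n$--rate without the entropy condition. For kernel estimators we replace the condition $\alpha+3\gamma>2\beta+1$ of S\"ohl and Trabs by $\alpha+2\gamma\ge\beta+1/2$, where $\alpha$ and $\gamma$ are the smoothness of the density and of the functional and $\beta$ is the ill--posedness. This threshold is exact, even for data--driven bandwidths. For distribution functions we find the exact amount of smoothing required and allow singular laws.
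\end{abstract}

\section{Introduction}

Consider an independent, identically distributed sample
\begin{equation}\label{model}
Y_j=X_j+\eps_j,\qquad j=1,\dots,n,
\end{equation}
in which the error $\eps_j$ is independent of $X_j$ and has a known density $f_\eps$ with nowhere vanishing characteristic function $\pe$. For a given function $\zeta$ we wish to estimate $\theta_t:=\E[\zeta(X_1-t)]$ uniformly in $t\in\R$. The choice $\zeta=\ind_{(-\infty,0]}$ gives the distribution function of $X_1$. This article answers two questions. For which functionals does some estimator satisfy a Donsker theorem, and when does the usual kernel estimator do so?

Our starting point is the Donsker theorem of S\"ohl and Trabs \cite[Thm.~1]{ST}. Let $\alpha$ and $\gamma$ be the Sobolev smoothness of the density $f_X$ of $X_1$ and of $\zeta$, and let $\pe$ decay with exponent $\beta$. They prove that the kernel estimator converges in law in $\ell^\infty(\R)$ at rate $\sqrt n$ if
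\[
\gamma>\beta\qquad\text{and}\qquad\alpha+3\gamma>2\beta+1,
\]
assuming also that $f_X$ is bounded, that $X_1$ and $\eps_1$ have more than two moments and that $(1/\pe)'$ satisfies a growth bound. We show that a different linear estimator has the same limit for every bounded $f_X$. The second inequality is then not needed, and the first can be weakened to an entropy condition, which is also necessary for functionals of the type studied in \cite{ST} (Theorems~\ref{thmMain} and~\ref{thmEff}). For the kernel estimator some restriction on $\alpha$ is unavoidable, and the correct one is $\alpha+2\gamma\ge\beta+1/2$ (Theorems~\ref{thmKernel} and~\ref{thmSharp}). For distribution functions, H\"older continuity of any order above $\beta$ suffices (Theorem~\ref{thmCdf}).

Pointwise estimation of the distribution function and of linear functionals in \eqref{model} is treated by Fan \cite{Fan}, Hall and Lahiri \cite{HL}, Butucea and Comte \cite{BC} and Dattner, Goldenshluger and Juditsky \cite{DGJ}. Nickl and Rei\ss{} \cite{NR} prove a Donsker theorem in the related problem of estimating a L\'evy measure. After \cite{ST}, Trabs \cite{Tr} derived the information bound under much weaker assumptions, and Adusumilli et al.\ \cite{AKOW} approximated the law of the supremum deviation of a distribution function estimator. Benjrada, Durot and Lando \cite{BDL} recently proved a bootstrap version of the Donsker theorem, working with assumptions taken from \cite{ST}. We know of no earlier work that enlarges the range of $(\alpha,\beta,\gamma)$ in that theorem or gives necessary conditions for it.

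The proof in \cite{ST} uses the theory of smoothed empirical processes of Radulovi\'c and Wegkamp \cite{RW} and Gin\'e and Nickl \cite{GN}, in a form that requires envelopes of smaller order than $n^{1/4}$. We use a maximal inequality for translation classes instead. It is obtained by integrating an exponential moment bound over all translations, so tails play no role, and it admits envelopes of order $o(\sqrt n)$, which is optimal. The new estimator clips the links of a chaining decomposition. This idea is due to Mendelson and Zinn \cite{MZ}, whose modified empirical process is built from the metric of the underlying law and therefore depends on that law. The related estimator of Bartl and Mendelson \cite{BM} needs this metric up to constants, as well as an $L^4$--$L^2$ norm equivalence. Our links are convolutions that depend only on $\zeta$ and $f_\eps$. They are modelled on Fernique's averaging over balls and on the convolution representation of almost surely continuous random Fourier series, see \cite{LT,MP}.

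Section~\ref{secCLT} contains the limit theorems and Section~\ref{secEff} the lower bounds. They are proved in Sections~\ref{secProofs} and~\ref{secLower}, respectively. The Appendix collects notation and the facts on function spaces and Gaussian processes that we quote.

\section{Uniform central limit theorems}\label{secCLT}

\subsection{The estimators}

Let $P$ and $f_Y$ be the law and the density of $Y_1$, let $P_n$ be the empirical measure and $\varphi_n$ its characteristic function. We write $Pv=\int v\dd P$, $\tau_tv=v(\cdot-t)$, $\F v(\xi)=\int e^{i\xi x}v(x)\dd x$ and $\jp x=(1+x^2)^{1/2}$. The symbols $\lesssim$ and $\sim$ denote one--sided and two--sided bounds up to constants. A \emph{step} is a function $a\in C^\infty(\R)$ whose derivative has compact support; $a=0$ is allowed. Put $\T v(x):=\E[v(x+\eps_1)]$, so that $\F\T v=\pe(-\cdot)\F v$.

\begin{assumption}\label{assG}
$\zeta=\T g$ almost everywhere, where $g=a+\go$ with a step $a$ and $\go\in L^2(\R)$.
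\end{assumption}

Thus $g$ is the deconvolved functional $\F^{-1}[1/\pe(-\cdot)]*\zeta$. For $a=0$ the assumption says that $\F\zeta/\pe(-\cdot)\in L^2(\R)$. By Lemma~\ref{lemDec} it holds, with $\go\in H^{\gamma-\beta}(\R)$, in the following ordinary smooth setting.

\begin{assumption}\label{assOS}
For some $\gamma\ge\beta>0$ and some step $a$ we have $|\pe(\xi)|\gtrsim\jp\xi^{-\beta}$ and $\zeta-a\in H^\gamma(\R)$. If $a$ is not constant, then $\E|\eps_1|^{1/2}<\infty$.
\end{assumption}

A \emph{kernel} is a real even function $K$ with $\int K=1$, $\int\jp x|K(x)|\dd x<\infty$ and $\operatorname{supp}\F K\subset[-1,1]$. It has \emph{order} $L\ge1$ if $|\F K(\xi)-1|\lesssim|\xi|^L$. Every kernel has order one. With $K_h=h^{-1}K(\cdot/h)$, the kernel estimator of \cite{ST} is
\[
\widehat\theta_t=\widehat\theta^{\,h}_t:=\int\zeta(x-t)\,\F^{-1}\Big[\F K_h\frac{\varphi_n}{\pe}\Big](x)\dd x .
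\]

For the second estimator, let $|B|$ denote Lebesgue measure and define, for $v\in L^2(\R)$,
\[
B_v(r):=\{t\in[-1,1]:\|\tau_tv-v\|_2\le r\},\qquad
J(v):=\int_0^\infty\sqrt{\log\frac{2}{|B_v(r)|}}\dd r .
\]
Finiteness of $J(v)$ is the Dudley--Fernique condition, see the Appendix. Suppose $J(\go)<\infty$. For $k\ge1$ let $r_k$ be the smallest $r\ge0$ with $|B_{\go}(r)|\ge\exp(-2^k)$, and let $\mu_k$ be the uniform probability density on $B_{\go}(r_k)$. Set $\mu_0=\mu_{-1}=0$ and, for $k\ge0$,
\[
u_k:=\go-\go*\mu_k,\qquad w_k:=\mu_{k+1}-\mu_{k-1},\qquad c_{n,k}:=\sqrt n\,2^{-k/2}\|u_k\|_2 .
\]
We shall see that $\go=\sum_{k\ge0}u_k*w_k$. With $u_{n,k}:=(u_k\wedge c_{n,k})\vee(-c_{n,k})$, the \emph{clipped estimator} is
\begin{equation}\label{clipped}
\widetilde\theta_t:=\frac1n\sum_{j=1}^n(a+\go_n)(Y_j-t),\qquad \go_n:=\sum_{k\ge0}u_{n,k}*w_k .
\end{equation}
It is linear in $P_n$ and uses no information on the law of $X_1$.

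\subsection{Statement of the theorems}

In all results $\G$ is a centered Gaussian process with covariance
\begin{equation}\label{cov}
\E[\G_s\G_t]=P(\tau_sg\,\tau_tg)-\theta_s\theta_t .
\end{equation}
Convergence in law is understood as in \cite{VW} and includes the claim that $\G$ has a version which is a tight Borel random variable in $\ell^\infty(\R)$.

\begin{theorem}\label{thmMain}
Grant Assumption~\ref{assG} with $J(\go)<\infty$. Let $f_X$ be any density with $\|f_X*f_\eps\|_\infty\le M<\infty$. Then
\[
\sqrt n(\widetilde\theta_t-\theta_t)_{t\in\R}\law\G\quad\text{in }\ell^\infty(\R),
\]
and for all $n$, with a universal constant $C$,
\begin{equation}\label{risk}
\sqrt n\,\E\|\widetilde\theta-\theta\|_\infty\le C\Big(\|a'\|_1+(1+M)\big(\|\go\|_2+J(\go)\big)\Big).
\end{equation}
The convergence persists if the $n$th sample and the centering $\theta$ come from densities $f_{X,n}$ with $\|f_{X,n}*f_\eps\|_\infty\le M$ and $\|f_{X,n}-f_X\|_1\to0$.
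\end{theorem}

By \eqref{hunt}, the entropy condition holds under Assumption~\ref{assOS} whenever $\gamma>\beta$. It even suffices that
\[
\int\jp\xi^{2\beta}\log^c(e+|\xi|)\,|\F(\zeta-a)(\xi)|^2\dd\xi<\infty\qquad\text{for some }c>1 .
\]
We turn to the kernel estimator and ask when
\begin{equation}\label{donsker}
\sqrt n(\widehat\theta^{\,h_n}_t-\theta_t)_{t\in\R}\law\G\quad\text{in }\ell^\infty(\R).
\end{equation}

\begin{theorem}\label{thmKernel}
Grant Assumption~\ref{assOS} with $\gamma>\beta$. Let $f_X\in H^\alpha(\R)$, $\alpha\ge0$, and let $K$ have order $L>\alpha+\gamma$. Suppose that $f_Y$ is bounded, or else that $|\pe(\xi)|\sim\jp\xi^{-\beta}$ and $\alpha+2\gamma>\beta+1/2$. Let $nh_n^{2\alpha+2\gamma}=O(1)$ and, if $\gamma\le\beta+1/2$, let $\log(1/h_n)=O(\log n)$. Then \eqref{donsker} holds if and only if
\begin{equation}\label{envelope}
\|g*K_{h_n}\|_\infty=o(\sqrt n).
\end{equation}
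A sufficient condition for \eqref{envelope} is $\liminf_n nh_n^{2\beta-2\gamma+1}>0$. In particular, \eqref{donsker} holds with $h_n=n^{-1/(2\alpha+2\gamma)}$ whenever
\begin{equation}\label{threshold}
\alpha+2\gamma\ge\beta+1/2 .
\end{equation}
\end{theorem}

In the next theorem $X_1$ need not have a density.

\begin{theorem}\label{thmCdf}
Let $\zeta=\ind_{(-\infty,0]}$ and $0<\beta<1/2$. Assume $\E|\eps_1|<\infty$, $|\pe(\xi)|\sim\jp\xi^{-\beta}$ and $|\pe'(\xi)|\lesssim\jp\xi^{-\beta-1}$. Let the distribution function $F_X$ of $X_1$ be H\"older continuous of order $\rho\in(\beta,1]$ and let $nh_n^{2\rho}\to0$. Then, for every kernel, \eqref{donsker} holds if and only if $nh_n^{2\beta}\to\infty$.
\end{theorem}

We denote by $\Gamma_b$ the gamma density with $\F\Gamma_b(\xi)=(1-i\xi)^{-b}$.

\begin{example}\label{exCdf}
Theorem~\ref{thmCdf} applies to $f_\eps=\Gamma_\beta$ with $\beta<1/2$. The single bandwidth $h_n=n^{-1/(2\beta)}\log n$ works for all $\rho>\beta$, for instance for the Cantor distribution. The case $\rho=\beta$ cannot be included. Indeed, $g(-y)=\Gamma_{1-\beta}(y)+\int_0^y\Gamma_{1-\beta}$, as convolution with $\Gamma_\beta$ shows. If $f_X=\Gamma_\beta(-\cdot)$, then $F_X$ is H\"older continuous of order $\beta$ and
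\[
f_Y(-y)\ge\int_0^y\Gamma_\beta(z)\Gamma_\beta(z+y)\dd z\gtrsim y^{2\beta-1},\qquad 0<y<1 .
\]
Hence $Pg^2\gtrsim\int_0^1y^{-1}\dd y=\infty$, and $\G$ does not exist.
\end{example}

\begin{example}\label{exLog}
For $b>1/2$ let $g(x)=x^{-1/2}(\log\frac1x)^{-b}\ind_{(0,e^{-2b})}(x)$ and $\zeta=\T g$. The function $g$ is square integrable, and it is nonnegative and nonincreasing on $(0,\infty)$. Since $(y-z)^2\le y^2-z^2$ for $y\ge z\ge0$, the number $\|\tau_tg-g\|_2^2$ lies between $\int_0^{|t|}g^2$ and $2\int_0^{|t|}g^2$. It is thus of order $(\log\frac1{|t|})^{1-2b}$ as $t\to0$, and $J(g)<\infty$ exactly when $b>1$. For $1/2<b\le1$ and bounded $f_X$, the unbiased estimators $P_n\tau_tg$ have variance $O(1/n)$ uniformly in $t$. Yet Theorem~\ref{thmEff} will show that the rate $\sqrt n$ is unattainable in the supremum norm.
\end{example}

\subsection{Discussion}

Theorem~\ref{thmKernel} contains \cite[Thm.~1]{ST}. The functionals there belong to a class $Z^{\gamma,\gamma_c}$ with $\gamma_c>\gamma$, all of whose elements have the form
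\begin{equation}\label{classZ}
\zeta=a+\zeta^s+\zeta^r,\qquad\zeta^s\in H^\gamma(\R)\text{ compactly supported},\quad\zeta^r\in H^{\gamma_c}(\R),
\end{equation}
and the kernels there have order $\lfloor\alpha+\gamma\rfloor+1$. For $\gamma\le\beta+1/2$ the bandwidth in \cite{ST} must satisfy $nh_n^\varrho\to\infty$ for some $\varrho>2(2\beta-2\gamma+1)$. Theorem~\ref{thmKernel} halves this exponent and admits the boundary cases of both bandwidth conditions. It needs no moments of $X_1$, no derivative of $\pe$ and no restriction on the support of the rough part of $\zeta$.

For the distribution function, \cite{ST} requires a bounded density in $H^\alpha(\R)$ with $\alpha>2\beta-1/2$, and $nh_n^\varrho\to\infty$ for some $\varrho>4\beta$. Theorem~\ref{thmKernel}, with $\alpha=0$ and $\gamma$ close to $1/2$, covers every bounded density for all $\beta<1/2$. Under two--sided bounds on $\pe$, Theorem~\ref{thmCdf} dispenses with the density and shows that the right exponent is $2\beta$.

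Condition \eqref{envelope} says that no single observation moves the estimator by an amount of order $n^{-1/2}$. If \eqref{threshold} fails, this can conflict with a small bias, because $\zeta$ may combine a narrow peak, which needs smoothing, with a spread--out oscillation, which smoothing destroys. Clipping lowers the peak and keeps the oscillation. The price is that \eqref{clipped} is tailored to $\zeta$: it does not arise by plugging one density estimator into all functionals.

\section{Efficiency}\label{secEff}

We first show that \eqref{threshold} cannot be weakened for kernel estimators, however the bandwidth is selected.

\begin{theorem}\label{thmSharp}
Let $\alpha\ge0$ and $\gamma>\beta>0$ satisfy $\alpha+2\gamma<\beta+1/2$, let $f_\eps=\Gamma_\beta$ and let
\[
\frac{\alpha+\gamma}{\alpha+\beta+1/2}<r<\frac12 .
\]
There are a continuous, compactly supported density $f_X\in H^\alpha(\R)$ and a function $\zeta\in H^\gamma(\R)$, equal to a Schwartz function outside a compact set, such that for every kernel
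\[
\Pr\Big(\inf_{h>0}\|\widehat\theta^{\,h}-\theta\|_\infty\ge n^{-r}\Big)\to1 .
\]
\end{theorem}

The range for $r$ is nonempty precisely when \eqref{threshold} fails. Theorem~\ref{thmMain} applies to this pair $(f_X,\zeta)$, so the clipped estimator is faster than every kernel estimator by a power of $n$.

To compare $\widetilde\theta$ with arbitrary estimators, fix a bounded density $f_X$. Let $U_\eta$ be the set of densities $f$ with $\|f-f_X\|_1+\|f-f_X\|_\infty<\eta$. For a continuous nondecreasing loss $\ell:[0,\infty]\to[0,\infty)$ and estimators $T_n=(T_{n,t})_{t\in\R}$ put
\[
\mathcal R_n(T_n,\eta):=\sup_{f\in U_\eta}\E_f\,\ell\Big(\sqrt n\sup_{t\in\Q}|T_{n,t}-\theta_t(f)|\Big).
\]
Restricting to rational $t$ avoids questions of measurability and makes no difference for $\widetilde\theta$. We call $\go$ \emph{localized} if $\go=g^{\rm loc}+g^{\rm reg}$ in $L^2(\R)$, where $g^{\rm loc}$ has compact support and $J(g^{\rm reg})<\infty$.

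\begin{theorem}\label{thmEff}
Grant Assumption~\ref{assG}. Let $f_X$ be bounded and let $(T_n)$ be any sequence of estimators.
\begin{enumerate}
\item If $J(\go)<\infty$, then for every $\eta>0$
\[
\liminf_{n\to\infty}\mathcal R_n(T_n,\eta)\ge\E\,\ell(\|\G\|_\infty)=\lim_{\eta'\downarrow0}\limsup_{n\to\infty}\mathcal R_n(\widetilde\theta,\eta').
\]
\item If $J(\go)=\infty$ and $\go$ is localized, then $\mathcal R_n(T_n,\eta)\to\ell(\infty)$ for every $\eta>0$.
\end{enumerate}
\end{theorem}

The covariance in (i) is the information bound found in \cite{ST,Tr}. What is added here is that it is attained, in the minimax sense, at every bounded density. We do not claim (ii) without localization. However, Lemma~\ref{lemDec}(iii) shows that $\go$ is localized under the error assumptions of \cite{ST} for all $\zeta$ of the form \eqref{classZ} with $\gamma\ge\beta$ and $\gamma_c>\beta$. For these functionals, which include the critical smoothness $\gamma=\beta$, the following three statements are therefore equivalent: $J(\go)<\infty$; some estimator is $\sqrt n$--consistent in the supremum norm, uniformly on some $U_\eta$; some estimator satisfies the Donsker theorem at every bounded density and has risk $O(n^{-1/2})$ uniformly on each $U_\eta$.

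\section{Proof of the Donsker theorems}\label{secProofs}

We begin with the properties of deconvolution that will be needed. The operators $S_j$ and $\Delta_j$, the function $V$ and the algebra $A$ are defined in the Appendix.

\begin{lemma}\label{lemDec}\hfill
\begin{enumerate}
\item Assumption~\ref{assOS} implies Assumption~\ref{assG} with $\go\in H^{\gamma-\beta}(\R)$.
\item If $w\in L^1(\R)$ has compact spectrum, then $w^\sharp:=\F^{-1}[\F w/\pe]\in L^1(\R)\cap L^\infty(\R)$ and $w^\sharp*f_\eps=w$. Under Assumption~\ref{assG},
\[
\widehat\theta_t=P_n\tau_t(g*K_h)\qquad\text{and}\qquad\E\widehat\theta_t=\E[(\zeta*K_h)(X_1-t)] .
\]
\item Under Assumption~\ref{assOS}, if $|(1/\pe)'(\xi)|\lesssim\jp\xi^{\beta-1}$ and \eqref{classZ} holds with $\gamma_c>\beta$, then $\go$ is localized.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\|\tau_za-a\|_2^2\le\|\tau_za-a\|_\infty\|\tau_za-a\|_1\le\|a'\|_1^2|z|$. Minkowski's inequality gives $\T a-a\in L^2(\R)$. All derivatives of $\T a-a$ are in $L^2(\R)$ as well, because $a'\in C_c^\infty(\R)$. Put $\psi:=1/\pe(-\cdot)$ and $Dv:=\F^{-1}[\psi\F v]$. Then
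\begin{equation}\label{gcirc}
\go:=D(\zeta-a)+D(a-\T a)\in H^{\gamma-\beta}(\R)
\end{equation}
satisfies $\T(a+\go)=\zeta$. The second summand lies in every Sobolev space.

(ii) By Wiener's lemma, $w^\sharp$ is the convolution of $w$ with an integrable function. It is bounded because its spectrum is compact. Fubini's theorem and the symmetry of $K$ yield
\[
\int\zeta(x-t)K_h^\sharp(x-y)\dd x=\int g(z-t)(K_h^\sharp*f_\eps)(z-y)\dd z=(g*K_h)(y-t).
\]
Integrate with respect to $P_n(\mathrm dy)$. For the mean use $\T(g*K_h)=\zeta*K_h$.

(iii) Let $\chi\in C_c^\infty(\R)$ equal one on the support of $\zeta^s$ and put $g^{\rm loc}:=\chi D\zeta^s$. The function $(1-\chi)D\zeta^s=D(\chi\zeta^s)-\chi D\zeta^s$ has Fourier transform
\[
\xi\mapsto\frac1{2\pi}\int\big(\psi(\xi)-\psi(\omega)\big)\F\chi(\xi-\omega)\F\zeta^s(\omega)\dd\omega .
\]
The bound on $\psi'$ gives $\jp\xi|\psi(\xi)-\psi(\omega)|\lesssim\jp{\xi-\omega}^{2+|\beta-1|}\jp\omega^\beta$. By Young's inequality, $(1-\chi)D\zeta^s\in H^1(\R)$. Hence $\go-g^{\rm loc}\in H^{1\wedge(\gamma_c-\beta)}(\R)$, and \eqref{hunt} applies.
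\end{proof}

In the setting of Theorem~\ref{thmCdf} we take a step $a$ that decreases from one to zero. Then $\zeta-a$ has compact support and bounded variation, so $|\F(\zeta-a)(\xi)|\lesssim\jp\xi^{-1}$. Thus Assumption~\ref{assOS} holds for every $\gamma\in(\beta,1/2)$.

Next we justify the definition \eqref{clipped}. Minkowski's inequality gives $\|u_k\|_2\le r_k$ for $k\ge1$, and $r<r_k$ implies $2^k\le\log(2/|B_{\go}(r)|)$. Summing a geometric series,
\begin{equation}\label{sum}
\sum_{k\ge0}2^{k/2}\|u_k\|_2\le\|\go\|_2+\int_0^\infty\sum_{k\ge1}2^{k/2}\ind_{\{r<r_k\}}\dd r\le\|\go\|_2+4J(\go).
\end{equation}
Moreover, $\|w_k\|_1\le2$ and $\|w_k\|_\infty\le\exp(2^{k+1})$. The identity $u_k*\mu_{k+1}-u_{k+1}*\mu_k=\go*(\mu_{k+1}-\mu_k)$ telescopes to
\[
\sum_{k=0}^mu_k*w_k=\go*\mu_m+u_m*\mu_{m+1}\longrightarrow\go\quad\text{in }L^2(\R).
\]
The series for $\go_n$ converges in $L^2(\R)$, and it converges uniformly since $\sum_kc_{n,k}<\infty$. So $\go_n$ is bounded and continuous. Indices with $u_k=0$ contribute nothing and are ignored below.

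\subsection{Convergence of the finite dimensional distributions}

Both estimators have the form $P_n\tau_t(a+v_n)$, where
\[
v_n=\go_n\qquad\text{or}\qquad v_n=(a*K_h-a)+\go*K_h,\quad h=h_n\to0 .
\]
Their rescaled stochastic error is $\nu_n[a+v_n]$, with the notation
\[
\nu_n[v](t):=\sqrt n(P_n-P)\tau_tv,\qquad\|v\|_*:=\|v\|_2\vee\sup_{t\in\R}\|\tau_tv\|_{L^2(P)} .
\]
The norm $\|\cdot\|_*$ is translation invariant, and $\|v*w\|_*\le\|v\|_*\|w\|_1$ by Minkowski's inequality.

\subsubsection{The bias}\label{secBias}

We show that the bias is $o(n^{-1/2})$ uniformly in $t$ in each of the three theorems.

In Theorem~\ref{thmMain}, $\theta_t=P\tau_tg$ by Fubini's theorem. Since $|u_k-u_{n,k}|\le c_{n,k}^{-1}u_k^2\ind_{\{|u_k|>c_{n,k}\}}$,
\begin{equation}\label{biasClip}
\sqrt n\|\E\widetilde\theta-\theta\|_\infty\le\sqrt nM\|\go_n-\go\|_1\le2M\sum_{k\ge0}\frac{2^{k/2}}{\|u_k\|_2}\int_{\{|u_k|>c_{n,k}\}}u_k^2 .
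\end{equation}
The $k$th term is at most $2^{k/2}\|u_k\|_2$ and tends to zero as $n\to\infty$. By \eqref{sum} the sum tends to zero. The bound depends on the density only through $M$.

For the kernel estimator, $a*K_h-a$ vanishes at infinity and has derivative $a'*K_h-a'$. It is therefore the inverse Fourier transform of $(\F K(h\xi)-1)\F[a'](\xi)/(-i\xi)$, and
\begin{equation}\label{stepK}
\|a*K_h-a\|_\infty\le\|a*K_h-a\|_A\lesssim h^L .
\end{equation}
In Theorem~\ref{thmKernel}, Plancherel's identity now gives
\[
\|\E\widehat\theta-\theta\|_\infty\lesssim h^L+h^{\alpha+\gamma}\int\frac{|\F K(h\xi)-1|}{|h\xi|^{\alpha+\gamma}}\,|\xi|^{\alpha+\gamma}|\F(\zeta-a)(\xi)\F f_X(\xi)|\dd\xi .
\]
The fraction is bounded and tends to zero pointwise, because $L>\alpha+\gamma$. The remaining factor is integrable by the Cauchy--Schwarz inequality. So the bias is $o(h^{\alpha+\gamma})=o(n^{-1/2})$.

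In Theorem~\ref{thmCdf} the bias is $\|F_X*K_h-F_X\|_\infty\lesssim h^\rho\int|x|^\rho|K(x)|\dd x=o(n^{-1/2})$.

\subsubsection{The stochastic error}

We claim that in all three theorems
\begin{equation}\label{L2conv}
\|\go\|_*<\infty\qquad\text{and}\qquad\sup_t\|\tau_t(v_n-\go)\|_{L^2(P)}\to0 .
\end{equation}
Together with the bias bounds this gives $\theta_t=P\tau_tg$. It also shows that $\nu_n[a+v_n](t)-\nu_n[g](t)\to0$ in mean square. The central limit theorem then yields convergence of the finite dimensional distributions to those of $\G$.

In Theorem~\ref{thmMain}, \eqref{L2conv} follows from $\|\cdot\|_*^2\le(1+M)\|\cdot\|_2^2$ and from $\|\go_n-\go\|_2\le2\sum_k\|u_{n,k}-u_k\|_2\to0$. This is uniform over all $P$ with density bounded by $M$. The function $(\tau_tg)^2$ is uniformly integrable with respect to these laws. Under $f_{X,n}$, therefore, the covariances converge and Lindeberg's condition holds.

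For the kernel estimator put $s:=\gamma-\beta>0$. We first check that
\begin{equation}\label{kappa}
\|S_jf_Y\|_\infty\lesssim2^{j\kappa},\quad j\ge0,\qquad\text{for some }\kappa\in[0,2s).
\end{equation}
If $f_Y$ is bounded, take $\kappa=0$. In the other case of Theorem~\ref{thmKernel}, $f_Y\in H^{\alpha+\beta}(\R)$. The Cauchy--Schwarz inequality in the Fourier domain then gives the bound for every $\kappa>(1/2-\alpha-\beta)_+$, and $(1/2-\alpha-\beta)_+<2s$ by assumption.

In Theorem~\ref{thmCdf}, the Cauchy--Schwarz inequality and Plancherel's identity give, for $j\ge1$,
\begin{equation}\label{epsBlock}
\|\Delta_jf_\eps\|_1\lesssim2^{-j/2}\|\F\Delta_jf_\eps\|_2+2^{j/2}\|(\F\Delta_jf_\eps)'\|_2\lesssim2^{-j\beta}.
\end{equation}
The law $P_X$ of $X_1$ gives mass $O(2^{-j\rho})$ to intervals of length $2^{-j}$, and $V$ decays rapidly. Hence $\|S_jP_X\|_\infty\lesssim2^{j(1-\rho)}$. From $\Delta_jf_Y=\Delta_jf_\eps*S_{j+1}P_X$ we obtain the bound in \eqref{kappa} for every $\kappa>(1-\rho-\beta)_+$. As $\rho>\beta$, we can choose $\kappa<1-2\beta$ and then $\gamma<1/2$ with $\kappa<2(\gamma-\beta)$.

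The integrable function $(\Delta_j\go)^2$ has spectrum in $[-2^{j+2},2^{j+2}]$, so it is reproduced by $S_{j+2}$. Consequently
\[
P\tau_t(\Delta_j\go)^2=\int\tau_t(\Delta_j\go)^2\,S_{j+2}f_Y\lesssim2^{j\kappa}\|\Delta_j\go\|_2^2\lesssim2^{-j(2s-\kappa)} .
\]
The series $S_0\go+\sum_{j\ge1}\Delta_j\go$ converges to $\go$ almost everywhere, $S_0\go$ is bounded, and $P$ has a density. With $\delta:=s-\kappa/2>0$ we conclude
\begin{equation}\label{blocks}
\|\go\|_*<\infty,\qquad\|\Delta_j\go\|_*+\|\go-S_j\go\|_*\lesssim2^{-j\delta}.
\end{equation}
For fixed $j$ we have $S_j\go*K_h\to S_j\go$ in $L^2(\R)$ and in $A$, hence in $\|\cdot\|_*$. By \eqref{blocks}, $\|\go*K_h-\go\|_*\to0$. With \eqref{stepK} this proves \eqref{L2conv}.

\subsection{Tightness}

By \cite[Thm.~1.5.4]{VW}, convergence in law follows once $\nu_n[a+v_n]$ is shown to be asymptotically tight. For $v\in A$, Fourier inversion and $n\E|\varphi_n(\xi)-\F f_Y(\xi)|^2\le1$ give, whatever $P$ is,
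\begin{equation}\label{wienerBound}
\E\|\nu_n[v]\|_\infty\le\|v\|_A .
\end{equation}

\begin{lemma}\label{lemTight}
Let $v_n$ be bounded continuous functions with
\begin{equation}\label{crit}
\inf_{v\in A}\limsup_{n\to\infty}\E\|\nu_n[v_n-v]\|_\infty=0 .
\end{equation}
Then $\nu_n[a+v_n]$ is asymptotically tight in $\ell^\infty(\R)$. The law of the observations may depend on $n$ if it converges in total variation.
\end{lemma}

\begin{proof}
By \eqref{wienerBound} and density, the infimum may be restricted to $v\in C_c^\infty(\R)$. For such $v$,
\begin{equation}\label{parts}
\nu_n[a+v](t)=-\int\sqrt n(P_n-P)\big((-\infty,y]\big)\,(a+v)'(y-t)\dd y .
\end{equation}
This is a bounded linear image of the classical empirical process. The latter is distributed as the uniform empirical process composed with the distribution function of $Y_1$, which converges uniformly. By Donsker's theorem, $\nu_n[a+v]$ is asymptotically tight. Asymptotic tightness is equivalent to tightness of the marginals together with small oscillation, in probability, on the cells of a finite partition \cite[Thm.~1.5.6]{VW}. By \eqref{crit} both properties pass to $\nu_n[a+v_n]$.
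\end{proof}

\subsubsection{A maximal inequality}

The next lemma bounds a supremum over the whole line as if it were a maximum of $N$ random variables.

\begin{lemma}\label{lemMax}
Let $u\in L^2(\R)$ be bounded. Let $\|w\|_1\le1$ and $\|w\|_\infty\le N$ with $N\ge1$. Then for all $\lambda>0$
\begin{equation}\label{max}
\E\|\nu_n[u*w]\|_\infty\le\frac{\log(2N)}\lambda+\frac\lambda2\|u\|_*^2\exp\Big(\frac{2\lambda\|u\|_\infty}{\sqrt n}\Big).
\end{equation}
If $u$ has spectrum in $[-N,N]$, the right-hand side also bounds $\E\|\nu_n[u]\|_\infty$, up to a universal factor.
\end{lemma}

\begin{proof}
Assume $u\ne0$. Put $Z:=\nu_n[u]$, $\sigma_x^2:=P\tau_xu^2$, $\sigma:=\|u\|_*$ and $\omega:=\frac12\lambda^2\exp(2\lambda\|u\|_\infty/\sqrt n)$. Each $Z(x)$ is a sum of independent centered variables bounded by $2\|u\|_\infty/\sqrt n$, and its variance is at most $\sigma_x^2$. The inequality $e^z\le1+z+\frac12z^2e^{|z|}$ gives $\E e^{\pm\lambda Z(x)}\le e^{\omega\sigma_x^2}$. For $\Phi:=\cosh-1$, convexity of the exponential and $\sigma_x\le\sigma$ yield
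\[
\E\Phi(\lambda Z(x))\le e^{\omega\sigma_x^2}-1\le\frac{\sigma_x^2}{\sigma^2}\big(e^{\omega\sigma^2}-1\big).
\]
Now $\nu_n[u*w](t)=\int Z(t+x)w(x)\dd x$. Since $\Phi$ is even and convex with $\Phi(0)=0$, Jensen's inequality shows for every $t$ that
\[
\Phi\big(\lambda\nu_n[u*w](t)\big)\le\int\Phi(\lambda Z(t+x))|w(x)|\dd x\le N\int\Phi(\lambda Z(x))\dd x .
\]
The right-hand side does not depend on $t$, and $\int\sigma_x^2\dd x=\|u\|_2^2\le\sigma^2$. So $S:=\|\nu_n[u*w]\|_\infty$ satisfies
\[
\tfrac12e^{\lambda\E S}\le\E\cosh(\lambda S)\le1+N(e^{\omega\sigma^2}-1)\le Ne^{\omega\sigma^2},
\]
which is \eqref{max}. For the last claim write $u=u*V_{1/N}$ and apply \eqref{max} with $w=V_{1/N}/\|V\|_1$.
\end{proof}

\subsubsection{The clipped estimator}

Apply \eqref{max} with $u=u_{n,k}$, $w=w_k/2$, $N=\exp(2^{k+1})$ and $\lambda=2^{k/2}/\|u_k\|_2$. The clipping level ensures $\lambda\|u\|_\infty\le\sqrt n$, and $\|u\|_*^2\le(1+M)\|u_k\|_2^2$. Hence
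\begin{equation}\label{link}
\E\|\nu_n[u_{n,k}*w_k]\|_\infty\lesssim(1+M)2^{k/2}\|u_k\|_2
\end{equation}
with a universal constant. The function $v:=\sum_{k\le m}u_k*w_k$ belongs to $A$. By \eqref{wienerBound} and \eqref{link},
\[
\E\|\nu_n[\go_n-v]\|_\infty\lesssim\sum_{k\le m}\|u_{n,k}-u_k\|_2\|w_k\|_2+(1+M)\sum_{k>m}2^{k/2}\|u_k\|_2 .
\]
Letting $n\to\infty$ and then $m\to\infty$ verifies \eqref{crit}, also under $f_{X,n}$. Finally, $\E\|\nu_n[a]\|_\infty\lesssim\|a'\|_1$ by \eqref{parts} and the Dvoretzky--Kiefer--Wolfowitz inequality. Together with \eqref{sum}, \eqref{biasClip} and \eqref{link} this gives \eqref{risk}. Theorem~\ref{thmMain} is proved.

\subsubsection{The critical term of the kernel estimator}

We verify \eqref{crit} for the kernel estimator. The term $a*K_h-a$ is negligible by \eqref{stepK} and \eqref{wienerBound}. If $s>1/2$, then $\go\in A$ and $\go*K_h\to\go$ in $A$, which suffices.

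Otherwise assume \eqref{envelope} and $\log(1/h)=O(\log n)$. Fix $m$, put $j_n:=\lfloor\log_2n\rfloor$ and decompose
\[
\go*K_h=S_m\go*K_h+\sum_{m<j\le j_n}\Delta_j\go*K_h+R_n,\qquad R_n:=(\go-S_{j_n}\go)*K_h .
\]
The first term converges in $A$ to $S_m\go$.

For $j\le j_n$ the function $u=\Delta_j\go*K_h$ has spectrum in $[-2^{j+1},2^{j+1}]$. By \eqref{blocks} it satisfies $\|u\|_*\lesssim2^{-j\delta}$ and $\|u\|_\infty\lesssim2^{j/2}\|u\|_2\lesssim\sqrt n\,2^{-j\delta}$. Lemma~\ref{lemMax} with $\lambda=2^{j\delta}$ gives $\E\|\nu_n[u]\|_\infty\lesssim j2^{-j\delta}$.

The critical term $R_n$ is treated in one piece, which avoids a logarithmic loss. Its spectrum lies in $[-1/h,1/h]$, and
\[
\|R_n\|_*\lesssim n^{-\delta},\qquad\|R_n\|_\infty\le(1+\|V\|_1)\|\go*K_h\|_\infty=o(\sqrt n).
\]
Lemma~\ref{lemMax} with $\lambda=c\log n$, for a fixed $c>0$, yields
\[
\E\|\nu_n[R_n]\|_\infty\lesssim c^{-1}+c\,(\log n)\,n^{-2\delta+o(1)},
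\]
where the implied constant does not depend on $c$. Since $c$ is arbitrary, $\E\|\nu_n[R_n]\|_\infty\to0$. Altogether,
\[
\limsup_{n\to\infty}\E\|\nu_n[v_n-S_m\go]\|_\infty\lesssim\sum_{j>m}j2^{-j\delta}.
\]
This proves \eqref{crit} and hence \eqref{donsker}.

\subsection{The size of the envelope}

In Theorem~\ref{thmKernel} we use $\|g*K_h\|_\infty\lesssim1+\int_{|\xi|\le1/h}|\F\go|$. This is bounded if $s>1/2$, and it is $O(\sqrt{\log(1/h)})$ if $s=1/2$. In both cases \eqref{envelope} holds. If $s<1/2$, then for every $c>0$
\[
\int_{|\xi|\le1/h}|\F\go|\lesssim\int_{|\xi|\le c}|\F\go|+h^{s-1/2}\Big(\int_{|\xi|>c}\jp\xi^{2s}|\F\go(\xi)|^2\dd\xi\Big)^{1/2}.
\]
So $\|g*K_h\|_\infty=o(h^{s-1/2})$, and $\liminf_nnh_n^{1-2s}>0$ implies \eqref{envelope}. For $h_n=n^{-1/(2\alpha+2\gamma)}$ this condition is \eqref{threshold}.

In Theorem~\ref{thmCdf} we claim that $\|g*K_h\|_\infty\sim h^{-\beta}$ as $h\to0$. By \eqref{gcirc}, $\F\go$ is $O(\jp\xi^{\beta-1})$ up to an integrable function, which gives the upper bound. For the lower bound, note that $\Delta_j\zeta=\Psi(2^j\cdot)$ with the nonzero Schwartz function $\Psi(x)=\int_x^\infty(V-V_2)$. Choose $c>0$ such that $\|\Psi*K_z\|_\infty\ge\|\Psi\|_\infty/2$ for $z\le c$, and choose $j$ with $c/2<2^jh\le c$. From $\zeta*K_h=(g*K_h)*f_\eps(-\cdot)$ and \eqref{epsBlock} we get
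\[
\|\Psi\|_\infty/2\le\|\Delta_j\zeta*K_h\|_\infty\le\|\Delta_jf_\eps\|_1\|g*K_h\|_\infty\lesssim h^\beta\|g*K_h\|_\infty .
\]
Thus \eqref{envelope} is equivalent to $nh_n^{2\beta}\to\infty$, which also implies $\log(1/h_n)=O(\log n)$.

For Theorems~\ref{thmKernel} and~\ref{thmCdf} it remains to show that \eqref{envelope} is necessary. We do this next.

\section{Proof of the lower bounds}\label{secLower}

\subsection{The influence of one observation}

\begin{lemma}\label{lemOne}
Let $G$ be bounded and continuous with $H:=\|G\|_\infty>0$ and $\sup_tP\tau_tG^2\le B$. Put $T_t:=P_n\tau_tG$, and let $T'$ be obtained from $T$ by replacing $Y_1$ with an independent copy $Y_1'$. Then for every deterministic continuous function $\vartheta$
\[
\Pr\Big(\|T-\vartheta\|_\infty\le\frac H{4n}\Big)^2\le\Pr\Big(\|T-T'\|_\infty\le\frac H{2n}\Big)\le\frac{16B}{H^2}.
\]
\end{lemma}

\begin{proof}
Given $Y_2,\dots,Y_n$, the processes $T$ and $T'$ are independent and identically distributed. Jensen's inequality and the triangle inequality give the first bound. For the second, choose $x$ with $|G(x)|\ge3H/4$. Evaluating at $t=Y_1-x$ shows
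\[
n\|T-T'\|_\infty\ge3H/4-|G(x+Y_1'-Y_1)| .
\]
Since $\E G(x+Y_1'-Y_1)^2\le B$, Markov's inequality finishes the proof.
\end{proof}

Suppose that \eqref{donsker} holds in Theorem~\ref{thmKernel} or~\ref{thmCdf}. Take $G=g*K_{h_n}$, so that $T=\widehat\theta$. By \eqref{blocks}, $B$ can be chosen independently of $n$. The process $\sqrt n(T-T')$ is a difference of two asymptotically tight processes and hence asymptotically tight. Its marginals have second moment at most $2B/n$. Therefore $\sqrt n\|T-T'\|_\infty\to0$ in probability. If $H\ge c\sqrt n$ along a subsequence, with $c>0$, Lemma~\ref{lemOne} would give $\Pr(\sqrt n\|T-T'\|_\infty\le c/2)\to0$ along it, a contradiction. So \eqref{envelope} holds, and both theorems are proved.

\subsection{Kernel estimators below the threshold}

We prove Theorem~\ref{thmSharp}. Choose $\alpha'>\alpha$ and $\gamma'>\gamma$ so close to $\alpha$ and $\gamma$ that
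\[
p:=\alpha'+\gamma'\quad\text{and}\quad q:=\beta+1/2-\gamma'\qquad\text{satisfy}\qquad0<p<q<1/2,\quad r':=\frac p{p+q}<r .
\]
Fix an even, nonnegative, nonzero $\chi\in C_c^\infty(\R)$ and define
\[
\Lambda_b(x):=\chi(x)\sum_{k\ge1}2^{-kb}\cos(2^kx),\qquad
\zeta:=\Gamma_{\gamma'+1/2}(-\cdot)+\Lambda_{\gamma'},\qquad f_X:=c_1\chi+c_2\Lambda_{\alpha'} .
\]
Here $c_1,c_2>0$ are chosen, with $c_2/c_1$ small, such that $f_X$ is a density. For $0<b<1$ the rapid decay of $\F\chi$ gives
\begin{equation}\label{lac}
\F\Lambda_b(2^k+z)=2^{-kb-1}\F\chi(z)+O(2^{-k}),\qquad\int_{2^k\le|\xi|\le2^{k+1}}|\F\Lambda_b|^2\lesssim2^{-2kb},
\end{equation}
the first relation holding uniformly in $|z|\le1$. In particular, $\zeta$ and $f_X$ have the stated regularity. Assumption~\ref{assOS} holds with $a=0$.

\medskip\noindent\textbf{Step 1: Large bandwidths.}
We have $\F\theta=\F\zeta(-\cdot)\F f_X$, and the gamma part of $\F\zeta$ has modulus $\jp\xi^{-\gamma'-1/2}$. By \eqref{lac},
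\[
\F\theta(2^k+z)=\tfrac14c_22^{-kp}\big(\F\chi(z)^2+o(1)\big)\qquad\text{uniformly in }|z|\le1 .
\]
Let $\phi$ be a Schwartz function such that $\F\phi$ is even, nonnegative, supported in $[-1,1]$ and positive at zero. As a function of $t$, $\widehat\theta^{\,h}$ has spectrum in $[-1/h,1/h]$. If $2^k>1+1/h$ and $k$ exceeds a fixed constant, then
\[
\Big|\int(\widehat\theta^{\,h}_t-\theta_t)\phi(t)e^{i2^kt}\dd t\Big|=\frac1{2\pi}\Big|\int\F\theta(2^k+z)\F\phi(z)\dd z\Big|\gtrsim2^{-kp}.
\]
Taking the smallest such $k$ we obtain, for every sample and every $h>0$,
\begin{equation}\label{biasLow}
\|\widehat\theta^{\,h}-\theta\|_\infty\gtrsim(h\wedge1)^p .
\end{equation}
On the other hand, \eqref{lac} and the Cauchy--Schwarz inequality give $\int_{2^k\le|\xi|\le2^{k+1}}|\F\theta|\lesssim2^{-kp}$. So for $h\le1$
\begin{equation}\label{biasUp}
\|\theta*K_h-\theta\|_\infty\lesssim h+\sum_{k\ge0}(1\wedge2^kh)2^{-kp}\lesssim h^p .
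\end{equation}

\noindent\textbf{Step 2: The envelope.}
Here $\F g(\xi)=(1+i\xi)^{q-1}+(1+i\xi)^\beta\F\Lambda_{\gamma'}(\xi)$. The second term is integrable, since $\sum_k2^{k(\beta-\gamma')}<\infty$. By substitution and dominated convergence, as $h\to0$,
\[
h^q(g*K_h)(hx)\to\frac1{2\pi}\int e^{-i\xi x}(i\xi)^{q-1}\F K(\xi)\dd\xi .
\]
The limit is not identically zero in $x$. Hence $\|g*K_h\|_\infty\gtrsim h^{-q}$ for small $h$.

\medskip\noindent\textbf{Step 3: Small bandwidths.}
There is $c_0>0$ such that $e_z:=V-V*K_z$ satisfies $\|e_z\|_1\le1/2$ for all $z\le c_0$. The even function $Q:=K+\sum_{m\ge1}K*e_z^{*m}$ then has $\|Q\|_1\le2\|K\|_1$. It satisfies $Q*K_z=K$, because $1-\F e_z=\F K_z$ on $[-1,1]$. By scaling, whenever $h\le c_0h_*$, the kernel $K_{h_*}$ is the convolution of $K_h$ with an even function of $L^1$--norm at most $2\|K\|_1$. Therefore
\begin{equation}\label{mono}
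\|\widehat\theta^{\,h_*}-\theta*K_{h_*}\|_\infty\le2\|K\|_1\|\widehat\theta^{\,h}-\theta*K_h\|_\infty .
\end{equation}

Put $h_*:=n^{-1/(p+q)}$, so that $h_*^p=h_*^{-q}/n=n^{-r'}$. Suppose that $\|\widehat\theta^{\,h}-\theta\|_\infty<n^{-r}$ for some $h>0$. For large $n$, \eqref{biasLow} forces $h^p\lesssim n^{-r}$ and thus $h\le c_0h_*$. Then \eqref{biasUp} and \eqref{mono} give $\|\widehat\theta^{\,h_*}-\theta*K_{h_*}\|_\infty\lesssim n^{-r}$, with a deterministic constant. By Step~2, $H:=\|g*K_{h_*}\|_\infty\gtrsim n^{1-r'}$. So for large $n$ our supposition implies
\[
\|\widehat\theta^{\,h_*}-\theta*K_{h_*}\|_\infty\le H/(4n).
\]
By Lemma~\ref{lemOne} with $B=\|f_X\|_\infty\|K\|_1^2\|g\|_2^2$, this event has probability at most $4\sqrt B/H\to0$. \qed

\subsection{The information bound}

We prove Theorem~\ref{thmEff}. The tangent space at $f_X$ itself may be small, so we first move to a nearby density at which it is full.

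\medskip\noindent\textbf{Step 1: A dense set of scores.}
Let $\mathcal S_0$ be the space of real Schwartz functions with integral zero. It is separable, and $S_j\phi\to\phi$ in $\mathcal S_0$ for each $\phi\in\mathcal S_0$. So it contains a dense sequence $(\phi_m)$ of functions with compact spectrum. By Lemma~\ref{lemDec}(ii), each $\phi_m^\sharp$ is bounded and integrable. It is also real and has integral zero. Let $f^*$ be the bounded density proportional to
\[
\jp x^{-2}+\sum_{m\ge1}\frac{2^{-m}|\phi_m^\sharp(x)|}{1+\|\phi_m^\sharp\|_1+\|\phi_m^\sharp\|_\infty}.
\]
For small $\delta>0$ the density $f^\delta:=(1-\delta)f_X+\delta f^*$ belongs to $U_\eta$. Let $P^\delta$, $f_Y^\delta$, $\theta^\delta$ and $\G^\delta$ be the corresponding objects. The density $f_Y^\delta$ is bounded and satisfies $f_Y^\delta(y)\gtrsim\jp y^{-2}$.

Let $\phi$ be in the linear span of $(\phi_m)$. Then $|\phi^\sharp|\lesssim f^\delta$, so $f^\delta+z\phi^\sharp\in U_\eta$ for small $|z|$. Along this path the observations have density $f_Y^\delta+z\phi$. The path is differentiable in quadratic mean with the bounded score $\phi/f_Y^\delta$, and
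\[
\theta_t(f^\delta+z\phi^\sharp)-\theta^\delta_t=z\,P^\delta\big(\tau_tg\cdot\phi/f_Y^\delta\big).
\]
If $\psi\in L^2(P^\delta)$ is orthogonal to all these scores, then $\int\psi\phi_m=0$ for all $m$. Since $\psi/\jp\cdot\in L^2(\R)$, the function $\psi$ is a tempered distribution. It annihilates $\mathcal S_0$ and is therefore constant. So the scores form a dense linear subspace of the centered functions in $L^2(P^\delta)$, and the efficient influence function of $\theta_t$ is $\tau_tg-\theta^\delta_t$.

We now use the local asymptotic minimax theorem \cite[Thm.~25.21]{vdV}. For a differentiable $\R^d$--valued parameter, a linear tangent space and a subconvex loss, it states that the supremum, over finite sets of paths, of the lower limit of the maximal risk at $z=n^{-1/2}$ is at least the expected loss under the centered normal law with the covariance of the efficient influence function. For every finite $I\subset\Q$ this gives
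\begin{equation}\label{lam}
\liminf_{n\to\infty}\mathcal R_n(T_n,\eta)\ge\E\,\ell\big(\max_{t\in I}|\G^\delta_t|\big).
\end{equation}

\noindent\textbf{Step 2: Finite entropy.}
As $\delta\to0$, the covariances of $\G^\delta$ converge to \eqref{cov}. The process $\G$ has continuous paths, being a limit in law in $\ell^\infty(\R)$ of continuous processes. Letting $\delta\to0$ and then $I\uparrow\Q$ in \eqref{lam} proves the inequality in (i).

If the equality in (i) failed, there would be $n_1<n_2<\dots$ and densities $f_{X,n_m}\in U_{1/m}$ under which the risk of $\widetilde\theta$ exceeds $\E\,\ell(\|\G\|_\infty)$ by a fixed amount. These densities are uniformly bounded and converge to $f_X$ in $L^1(\R)$. This contradicts the last assertion of Theorem~\ref{thmMain}.

\medskip\noindent\textbf{Step 3: Infinite entropy.}
Fix $\delta$. By \eqref{lam} and monotone convergence, (ii) follows if $\G^\delta$ is almost surely unbounded on $I_0:=[0,1]\cap\Q$. Suppose that it is not. By the zero--one law it is then almost surely bounded on $I_0$. Let $W$ be the isonormal process on $L^2(\R)$ and put $W^\delta(v):=W\big(v\,(f_Y^\delta)^{1/2}\big)$. We may represent
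\[
\G^\delta_t=W^\delta(\tau_ta)+W^\delta(\tau_tg^{\rm reg})+W^\delta(\tau_tg^{\rm loc})-\theta_t^\delta W^\delta(1).
\]
We use the comparison principle and \eqref{DF} from the Appendix. The first process on the right is bounded on $I_0$, since its increments have standard deviation at most $\|a'\|_\infty|t-t'|$. The second is bounded, by comparison with $W(\tau_tg^{\rm reg})$, since $f_Y^\delta$ is bounded and $J(g^{\rm reg})<\infty$. The last is bounded because $\theta^\delta$ is. Hence $W^\delta(\tau_tg^{\rm loc})$ is bounded on $I_0$.

The density $f_Y^\delta$ is bounded away from zero on the compact set $\operatorname{supp}g^{\rm loc}+[0,1]$. By comparison, $W(\tau_tg^{\rm loc})$ is bounded on $I_0$. So is $W(\tau_t\go)=W(\tau_tg^{\rm loc})+W(\tau_tg^{\rm reg})$. Now \eqref{DF} gives $J(\go)<\infty$, a contradiction. \qed

\appendix
\section{Appendix: Function spaces and Gaussian processes}

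The Sobolev space $H^s(\R)$ consists of the functions $v$ with $\jp\cdot^s\F v\in L^2(\R)$. The \emph{spectrum} of $v$ is the support of $\F v$. The Wiener algebra $A$ consists of the real continuous functions $v$ with $\|v\|_A:=\frac1{2\pi}\|\F v\|_1<\infty$. We have $\|v\|_\infty\le\|v\|_A$ and $\|u*w\|_A\le\|u\|_2\|w\|_2$. The space $C_c^\infty(\R)$ is dense in $A$, and $H^s(\R)\subset A$ for $s>1/2$. Wiener's lemma \cite[Chap.~VIII]{Ka} states that if $f\in L^1(\R)$ and $\F f$ has no zero on a compact set, then $1/\F f$ agrees on that set with the Fourier transform of an integrable function.

Fix a real even Schwartz function $V$ with $\F V=1$ on $[-1,1]$ and spectrum in $[-2,2]$. Put $V_h:=h^{-1}V(\cdot/h)$ and
\[
S_jv:=V_{2^{-j}}*v\quad(j\ge0),\qquad\Delta_j:=S_j-S_{j-1}\quad(j\ge1).
\]
Then $\Delta_jv$ has spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, and $\|\Delta_jv\|_2\lesssim2^{-js}$ for $v\in H^s(\R)$.

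We use the following facts on centered Gaussian processes with a countable index set \cite[Chaps.~3 and~13]{LT}. Such a process is bounded with probability zero or one, and in the latter case its supremum is integrable. By the Sudakov--Fernique inequality, a process whose increments are dominated in $L^2$ by a multiple of those of a bounded process is itself bounded; we call this the comparison principle. Finally, the Dudley--Fernique theorem states that a stationary, mean square continuous process is bounded on $[0,1]\cap\Q$ if and only if $\int_0^\infty\sqrt{\log N(r)}\dd r<\infty$, where $N(r)$ is the covering number of $[0,1]$ in the intrinsic metric.

For $v\in L^2(\R)$ and the process $W(\tau_tv)$, comparing volumes gives $N(r)\ge1/|B_v(r)|$ and $N(2r)\le3/|B_v(r)|$. Therefore
\begin{equation}\label{DF}
J(v)<\infty\quad\Longleftrightarrow\quad\sup_{t\in[0,1]\cap\Q}|W(\tau_tv)|<\infty\ \text{ almost surely}.
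\end{equation}
A simple sufficient condition is
\begin{equation}\label{hunt}
\int\log^c(e+|\xi|)|\F v(\xi)|^2\dd\xi<\infty\ \text{ for some }c>1\quad\Longrightarrow\quad J(v)<\infty .
\end{equation}
Indeed, splitting $\int|e^{it\xi}-1|^2|\F v(\xi)|^2\dd\xi$ at $|\xi|=|t|^{-1/2}$ gives $\|\tau_tv-v\|_2^2\lesssim\log^{-c}(e/|t|)$ for $|t|\le1$. Hence $\log(2/|B_v(r)|)\lesssim r^{-2/c}$ for small $r$, while $|B_v(r)|=2$ for $r\ge2\|v\|_2$.

\end{document}
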